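\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,left=25mm,right=25mm,top=32mm,bottom=31mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ul}{\underline}
\newcommand{\lf}{\text{\normalfont\scshape l}}
\newcommand{\rf}{\text{\normalfont\scshape r}}
\newcommand{\cn}{\text{\normalfont\scshape n}}
\newcommand{\cs}{\text{\normalfont\scshape s}}
\newcommand{\ce}{\text{\normalfont\scshape e}}
\newcommand{\cw}{\text{\normalfont\scshape w}}
\newcommand{\B}{\mathcal B}
\newcommand{\HW}{{\mathbb Z}^{N}_{\downarrow}}
\newcommand{\cont}{{\sf c}}
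\newcommand{\leads}{\!\uparrow\!}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\U}{\mathrm U}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sG}{{\sf G}}
\newcommand{\sV}{{\sf V}}
\newcommand{\sE}{{\sf E}}
\newcommand{\sF}{{\sf F}}

\title[A short proof of L\'evy's formula for Wilson loop expectations]{A short proof of L\'evy's formula for\\ Wilson loop expectations on compact surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Yang--Mills holonomy process, Wilson loop expectation, Pieri rule, Casimir operator, highest weight vector, $6j$-symbol.}
\subjclass[2020]{81T13, 22E46}

\begin{document}

\begin{abstract}
L\'evy has expressed the Wilson loop expectations of $\U(N)$ Yang--Mills theory on a compact oriented surface as sums over highest weights, in which every crossing of the loops contributes a cosine or a sine. We give a short proof of this formula, for all surfaces, boundary conditions and loop configurations covered by the original statement.

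The proof uses only the basic representation theory of $\U(N)$. The cosine comes from writing the flip of two tensor factors as a second difference of Casimir operators. The sine then follows from unitarity, and its sign is read on a single coefficient of a highest weight vector.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section*{Introduction}

This paper gives a short proof of a theorem of L\'evy \cite[Theorem S.3]{Levy}, which computes the Wilson loop expectations of the $\U(N)$ Yang--Mills holonomy process on a compact oriented surface. The surface may have a boundary, each component of which is constrained or free, and the loops may cut it into pieces of any topology.

\subsection*{Wilson loop expectations}
The holonomy process attaches a random unitary matrix to each loop on the surface, and a Wilson loop expectation is the mean of a product of traces of these matrices. By the work of Driver \cite{Driver} and Sengupta \cite{Sengupta}, it is an integral over finitely many copies of $\U(N)$. The expansion of such integrals in characters goes back to Migdal \cite{Migdal} and Rusakov \cite{Rusakov}. Witten \cite[Section 2.5]{Witten} explained that it leads to a model with one representation in each face and one $6j$-symbol at each crossing.

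L\'evy made this model explicit. His proof moves the computation to the symmetric groups by Schur--Weyl duality, integrates with the Collins--\'Sniady formula, and sums over the resulting permutations. This leaves one scalar at each crossing, which he evaluates with the theory of Okounkov and Vershik \cite{OV}. Its sign is the delicate point, and is settled by constructing Young's orthogonal form from the Coxeter relations.

A second proof was given by Dahlqvist \cite[Appendix B]{Dahlqvist}, in a paper on the large $N$ limit on closed surfaces which uses highest weights, the Pieri rule and spin networks. Besides its algebraic input, that appendix has a combinatorial part, in which crossing points are paired along labelled loops and a merging operation is performed at crossings. We have consulted it only in part, and we claim no priority over it for the Pieri and Casimir computations below.

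\subsection*{A local proof}
We integrate each edge variable once, by Schur orthogonality. This directly leaves at each crossing an entry of a unitary matrix of size at most $2$. The diagonal entries follow from one identity between Casimir operators, and they determine the other entries up to a phase. The point of the paper is that this phase can be settled in a few lines. If the embeddings $V_\mu\to V_\lambda\otimes\C^N$ are normalised to have a positive leading coefficient, then each off-diagonal entry is a ratio of products of leading coefficients, see \eqref{eq:ratio}. We never need to know their values.

The tools are classical, and only their use in this proof is our contribution. The first two steps carry out Witten's plan, the first in the same way as \cite[Sections 1 and 2]{Levy}; see also \cite{LN} for more general actions. The Casimir identity \eqref{eq:second} is a form of the degenerate affine Hecke relation, as in \cite{AS}, and is the unitary counterpart of the relation between Jucys--Murphy elements used in \cite{OV,Levy}. Normalising an intertwiner by its leading term, and exploiting the triangularity that results, is an idea that we take from the exchange construction of Etingof and Varchenko \cite{EV}, see \cite[Section 2]{ES}. For $N=2$ it is the Condon--Shortley phase convention. Finally, the $6j$-symbols in question are studied by other means in \cite{AKPS}.

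\subsection*{Structure of the paper}
Section \ref{sec:S} states the theorem, mostly in the notation of \cite{Levy}. Sections \ref{sec:1} to \ref{sec:3} are the three steps of the proof, and each begins by stating the textbook facts that it uses. Section \ref{sec:4} contains two examples and a comparison with the earlier proofs.

\setcounter{section}{18}
\renewcommand*{\thesection}{\Alph{section}}

\section{Statement of the main result}\label{sec:S}

\subsection{The Yang--Mills holonomy process}
Fix $N\geq1$, and give the Lie algebra of $\U(N)$ the inner product $N\Tr(X^*Y)$. Let $\HW$ be the set of \emph{highest weights}, that is, of non-increasing elements of $\Z^N$. For $\lambda\in\HW$, let $(V_\lambda,\rho_\lambda)$ be the irreducible unitary representation of $\U(N)$ with highest weight $\lambda$, let $d_\lambda$ be its dimension and $s_\lambda$ its character. The heat kernel of $\U(N)$ at time $t>0$ is
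\begin{equation}\label{eq:heat}
p_t=\sum_{\lambda\in\HW}e^{-\frac{t}{2N}c_\lambda}\,d_\lambda s_\lambda,
\qquad\text{where}\quad
c_\lambda=\sum_i\lambda_i^2+\sum_{i<j}(\lambda_i-\lambda_j).
\end{equation}
The series converges normally, since $|s_\lambda|\leq d_\lambda$, the dimension $d_\lambda$ is polynomial in $\lambda$, and $c_\lambda\geq\sum_i\lambda_i^2$.

Let $\Sigma$ be a compact connected oriented surface with a measure of area $|\cdot|$. Some of its boundary components, $C_1,\ldots,C_{\sf k}$, are \emph{constrained} by the conjugacy classes of $w_1,\ldots,w_{\sf k}\in\U(N)$, and the others are \emph{free}. Either family may be empty.

The holonomy process $(H_l)$ is described by the Driver--Sengupta formula \cite{Driver,Sengupta,LevyMHF}, which is all that we need to know about it. Take a graph on $\Sigma$ with oriented edges, whose faces are open disks, and in which each component of $\partial\Sigma$ is one positively oriented edge. Given a matrix $g_e\in\U(N)$ for each edge, and a loop $l=e_1^{\pm1}\cdots e_n^{\pm1}$, set $h_l=g_{e_n}^{\pm1}\cdots g_{e_1}^{\pm1}$. Then for all loops $l_1,\ldots,l_m$ in this graph,
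\begin{equation}\label{eq:DS}
Z\,{\bf E}\Big[\prod_{r=1}^m\Tr(H_{l_r})\Big]
=\int\prod_{r=1}^m\Tr(h_{l_r})\prod_{D\text{ face}}p_{|D|}(h_{\partial D})\dd_{\ul w}g.
\end{equation}
Under ${\rm d}_{\ul w}g$ the edge variables are independent, the variable of $C_i$ is uniform on the conjugacy class of $w_i$, and all the others follow the normalised Haar measure. The \emph{partition function} $Z$ is the value of the integral without the traces. It is written $Z(\Sigma)$ or $Z(\Sigma,\ul w)$ in \cite{Levy}.

\subsection{The graph of a loop configuration}
A \emph{loop configuration} is a family $\ell_1,\ldots,\ell_m$ of $m\geq1$ oriented circles smoothly immersed in the interior of $\Sigma$, whose only multiple points are transverse double points. It defines a graph $\sG=(\sV,\sE,\sF)$. The vertices are the double points. The edges are the oriented arcs into which the vertices cut the curves, called \emph{linear} edges, and the curves that carry no vertex, called \emph{circular} edges. The faces are the connected components of the complement of the curves. We write $\lf_e$ and $\rf_e$ for the faces on the left and on the right of an edge $e$, and $F_i$ for the face containing $C_i$.

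Cutting $\Sigma$ along the curves turns each face $F$ into a compact oriented surface $\bar F$, with Euler characteristic ${\sf e}_F$. The positively oriented boundary components of $\bar F$ that do not come from $\partial\Sigma$ are loops in $\sG$. We call them the \emph{boundary loops} of $F$ and denote their set by ${\sf B}_F$. Each edge $e$ is traversed once forwards by a boundary loop of $\lf_e$, and once backwards by a boundary loop of $\rf_e$.

Draw a neighbourhood of a vertex $v$ in an oriented chart, with both strands going upwards as in Figure \ref{fig:vertex}. The faces that occupy the four corners are denoted by $\cn_v,\cw_v,\cs_v,\ce_v$. Some of them may coincide.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05,>=stealth]
\draw[->,thick] (-1,-1)--(1,1);
\draw[->,thick] (1,-1)--(-1,1);
\node at (0,0.75) {$\cn_v$};
\node at (0,-0.75) {$\cs_v$};
\node at (-0.8,0) {$\cw_v$};
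\node at (0.8,0) {$\ce_v$};
\begin{scope}[xshift=5cm]
\draw[->,thick] (-1,-1)--(1,1);
\draw[->,thick] (1,-1)--(-1,1);
\draw[->,rounded corners=5pt] (-1.15,-0.85)--(-0.3,0)--(-1.15,0.85);
\draw[->,rounded corners=5pt] (-0.85,1.15)--(0,0.3)--(0.85,1.15);
\draw[->,rounded corners=5pt] (1.15,0.85)--(0.3,0)--(1.15,-0.85);
\draw[->,rounded corners=5pt] (0.85,-1.15)--(0,-0.3)--(-0.85,-1.15);
\node at (-0.8,0) {$\alpha$};
\node at (0,0.8) {$\beta$};
\node at (0,-0.8) {$\gamma$};
\node at (0.8,0) {$\delta$};
\node at (-1.2,-1.2) {$i$};
\node at (1.2,1.2) {$i$};
\node at (1.2,-1.2) {$j$};
\node at (-1.2,1.2) {$j$};
\end{scope}
\end{tikzpicture}
\caption{\label{fig:vertex}\small On the left, the faces around a vertex. On the right, the two strands and the four pieces of boundary loops at this vertex, with the summation indices used in Step 2.}
\end{figure}

\subsection{Configurations of highest weights}
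Let $\eps_1,\ldots,\eps_N$ be the canonical basis of $\Z^N$. For $\lambda,\mu\in\HW$, we write $\lambda\leads\mu$ if $\mu=\lambda+\eps_i$ for some $i$, and we then set $\cont(\mu/\lambda)=\mu_i-i$. From \eqref{eq:heat},
\begin{equation}\label{eq:content}
c_\mu-c_\lambda=(2\lambda_i+1)+(N-2i+1)=2\cont(\mu/\lambda)+N.
\end{equation}
If $\lambda\leads\mu\leads\xi$, we define $\theta(\lambda,\mu,\xi)\in[0,\pi]$ by
\[\cos\theta(\lambda,\mu,\xi)=\frac1{\cont(\xi/\mu)-\cont(\mu/\lambda)}.\]
The denominator is an integer, and the proof of Lemma \ref{lem:cos} will show that it is not zero.

\begin{definition}
A configuration $\Lambda=(\lambda_F)_{F\in\sF}$ of highest weights is \emph{balanced} if $\lambda_{\lf_e}\leads\lambda_{\rf_e}$ for all $e\in\sE$. It \emph{vanishes at the free boundary} if $\lambda_F=0$ whenever $F$ contains a free component of $\partial\Sigma$. The set of configurations with both properties is denoted by $\B$.
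\end{definition}

For $\Lambda\in\B$ and $v\in\sV$, set $\theta^\Lambda_v=\theta(\lambda_{\cw_v},\lambda_{\cn_v},\lambda_{\ce_v})$. Let $\sV^\Lambda_1$ be the set of vertices at which $\lambda_{\cn_v}=\lambda_{\cs_v}$, and $\sV^\Lambda_2$ its complement.

\subsection{Main result}

\begin{theorem}[L\'evy]\label{thm:main}
For every loop configuration $\ell_1,\ldots,\ell_m$ on $\Sigma$,
\begin{multline}\label{eq:main}\tag{$\bigstar$}
Z\,{\bf E}\Big[\prod_{r=1}^m\Tr(H_{\ell_r})\Big]
=\sum_{\Lambda\in\B}e^{-\frac1{2N}\sum_{F\in\sF}|F|c_{\lambda_F}}
\prod_{i=1}^{\sf k}s_{\lambda_{F_i}}(w_i)\prod_{F\in\sF}(d_{\lambda_F})^{{\sf e}_F}\\
\times\prod_{v\in\sV}(d_{\lambda_{\cn_v}}d_{\lambda_{\cs_v}})^{-\frac12}
\prod_{v\in\sV^\Lambda_1}\cos\theta^\Lambda_v\prod_{v\in\sV^\Lambda_2}\sin\theta^\Lambda_v.
\end{multline}
\end{theorem}

This contains both formulas of \cite[Theorem S.3]{Levy}: when $\Sigma$ is closed, ${\sf k}=0$ and $\B$ consists of all the balanced configurations.

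\subsection{Structure of the proof}
\begin{itemize}
\item In Section \ref{sec:1}, we deal with the faces and obtain the factors on the first line of \eqref{eq:main}, see Proposition \ref{prop:faces}.
\item In Section \ref{sec:2}, we deal with the edges. This gives the condition of balance, the remaining dimensions, and one scalar for each vertex, see Proposition \ref{prop:edges}.
\item In Section \ref{sec:3}, we compute this scalar, see Proposition \ref{prop:scalar}.
\end{itemize}

\setcounter{section}{0}
\renewcommand*{\thesection}{\arabic{section}}

\section{Step 1 --- Integration inside the faces}\label{sec:1}

\subsection{Two integrals}
The orthogonality relations of Schur give, for $\lambda\in\HW$ and $y\in\U(N)$,
\begin{equation}\label{eq:schur}
\int\rho_\lambda(xyx^{-1})\dd x=\frac{s_\lambda(y)}{d_\lambda}\,\id
\qquad\text{and}\qquad
\iint\rho_\lambda(xyx^{-1}y^{-1})\dd x\dd y=\frac1{d_\lambda^2}\,\id.
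\end{equation}
The first equality is Schur's lemma, and the second follows from it because $\int s_\lambda(y)\rho_\lambda(y^{-1})\dd y=d_\lambda^{-1}\id$.

\subsection{Expansion in characters}
For a configuration of highest weights $\Lambda$, define the Haar integral
\begin{equation}\label{eq:I}
I(\Lambda)=\int_{\U(N)^\sE}\prod_{r=1}^m\Tr(h_{\ell_r})\prod_{F\in\sF}\prod_{l\in{\sf B}_F}s_{\lambda_F}(h_l)\dd g.
\end{equation}

\begin{proposition}\label{prop:faces}
The left-hand side of \eqref{eq:main} is equal to
\[\sum_\Lambda e^{-\frac1{2N}\sum_{F\in\sF}|F|c_{\lambda_F}}
\prod_{i=1}^{\sf k}s_{\lambda_{F_i}}(w_i)\prod_{F\in\sF}(d_{\lambda_F})^{{\sf e}_F}\;I(\Lambda),\]
where $\Lambda$ runs over the configurations that vanish at the free boundary.
\end{proposition}

\begin{proof}
Add the components of $\partial\Sigma$ to $\sG$ as edges, and put one vertex on each of them and on each circular edge. Let $F$ be a face such that $\bar F$ has genus ${\sf g}$ and boundary components $l_1,\ldots,l_{\sf b}$. From an interior point of $F$, draw the standard system of $2{\sf g}$ loops $a_n,b_n$ and of ${\sf b}$ arcs $q_n$, the arc $q_n$ ending at a vertex of $l_n$. They cut $F$ into a single disk $D$, of area $|F|$, with
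\[\partial D=[a_1,b_1]\cdots[a_{\sf g},b_{\sf g}]\;q_1l_1q_1^{-1}\cdots q_{\sf b}l_{\sf b}q_{\sf b}^{-1}.\]
Once this is done in every face, \eqref{eq:DS} applies. The variables of $a_n,b_n,q_n$ are Haar distributed and occur only in $p_{|F|}(h_{\partial D})$. Expand this factor by \eqref{eq:heat} and integrate them out by \eqref{eq:schur}. The result is
\[\sum_{\lambda\in\HW}e^{-\frac{|F|}{2N}c_\lambda}\,d_\lambda^{\,2-2{\sf g}-{\sf b}}\,s_\lambda(h_{l_1})\cdots s_\lambda(h_{l_{\sf b}}),\]
and $2-2{\sf g}-{\sf b}={\sf e}_F$. If $l_n$ is a component of $\partial\Sigma$, its variable occurs only in $s_\lambda(h_{l_n})$. This factor equals $s_\lambda(w_i)$ if $l_n=C_i$, and integrates to $\delta_{\lambda,0}$ if $l_n$ is free. It remains to multiply over the faces and to integrate over $\U(N)^\sE$. Normal convergence allows all the integrations to be done term by term.
\end{proof}

\section{Step 2 --- Integration along the edges}\label{sec:2}

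\subsection{The Pieri rule}
For every $\lambda\in\HW$, the Pieri rule \cite{FH} states that
\begin{equation}\label{eq:pieri}
V_\lambda\otimes\C^N\simeq\bigoplus_{\mu\in\HW,\ \lambda\uparrow\mu}V_\mu,
\end{equation}
each summand occurring once. Whenever $\lambda\leads\mu$, there is therefore an isometric intertwiner
\[\iota_{\lambda\mu}:V_\mu\to V_\lambda\otimes\C^N,\]
unique up to a complex factor of modulus $1$. We fix one for each pair. Any choice will do in this section, and we will specify one in the next.

We use the canonical basis $f_1,\ldots,f_N$ of $\C^N$ and an orthonormal basis of each $V_\lambda$. The matrix entry of $\iota_{\lambda\mu}$ in row $(\alpha,k)$ and column $\beta$ is written $(\iota_{\lambda\mu})^{\alpha k}_\beta$.

\begin{lemma}\label{lem:edge}
For $\lambda,\mu\in\HW$,
\[\int_{\U(N)}\rho_\lambda(x)_{\alpha'\alpha}\;x_{k'k}\;\rho_\mu(x^{-1})_{\beta\beta'}\dd x=
\begin{cases}
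d_\mu^{-1}\,(\iota_{\lambda\mu})^{\alpha'k'}_{\beta'}\;\overline{(\iota_{\lambda\mu})^{\alpha k}_\beta}&\text{if }\lambda\leads\mu,\\
0&\text{otherwise.}
\end{cases}\]
\end{lemma}

\begin{proof}
On the space of linear maps $T:V_\mu\to V_\lambda\otimes\C^N$, with the Hilbert--Schmidt inner product, the average $T\mapsto\int(\rho_\lambda(x)\otimes x)\,T\rho_\mu(x^{-1})\dd x$ is the orthogonal projection onto the intertwiners. By \eqref{eq:pieri}, it is zero unless $\lambda\leads\mu$, in which case it is $T\mapsto d_\mu^{-1}\Tr(\iota_{\lambda\mu}^*T)\,\iota_{\lambda\mu}$. Apply this to the matrix unit $T$ with row $(\alpha,k)$ and column $\beta$.
\end{proof}

\subsection{The scalar attached to a vertex}
Given $\lambda$ and $\xi$, each $\mu$ such that $\lambda\leads\mu\leads\xi$ defines an isometric intertwiner
\[J_\mu=(\iota_{\lambda\mu}\otimes\id)\,\iota_{\mu\xi}:V_\xi\to V_\lambda\otimes\C^N\otimes\C^N.\]
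Let $P$ be the flip of the two factors $\C^N$, which commutes with $\U(N)$. If also $\lambda\leads\nu\leads\xi$, then by Schur's lemma there is a number $a_{\mu\nu}=a_{\mu\nu}(\lambda,\xi)$ such that
\begin{equation}\label{eq:defa}
J_\mu^*PJ_\nu=a_{\mu\nu}\,\id_{V_\xi}.
\end{equation}
When $\Lambda$ is balanced and $v\in\sV$, we write $a(v)$ for this number with
\begin{equation}\label{eq:around}
(\lambda,\mu,\nu,\xi)=(\lambda_{\cw_v},\lambda_{\cn_v},\lambda_{\cs_v},\lambda_{\ce_v}).
\end{equation}

\subsection{Computation of the integral}

\begin{proposition}\label{prop:edges}
If $\Lambda$ is not balanced, then $I(\Lambda)=0$. If it is, then
\[I(\Lambda)=\prod_{v\in\sV}(d_{\lambda_{\cn_v}}d_{\lambda_{\cs_v}})^{-\frac12}\,a(v).\]
\end{proposition}

\begin{proof}
The variable of a circular edge $e$ occurs in \eqref{eq:I} only through $s_{\lambda_{\lf_e}}(g_e)\Tr(g_e)s_{\lambda_{\rf_e}}(g_e^{-1})$. By \eqref{eq:pieri}, this factor integrates to $1$ if $\lambda_{\lf_e}\leads\lambda_{\rf_e}$ and to $0$ otherwise.

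Every other factor in \eqref{eq:I} is the trace of a product of matrices along a loop. Expand it in matrix entries, with one summation index for each passage of the loop through a vertex. Each vertex then carries six indices, one for each strand and one for each corner, as in Figure \ref{fig:vertex}. For a linear edge $e$, let $(\alpha,k,\beta)$ be the indices of the left corner, the strand and the right corner at its starting point, and $(\alpha',k',\beta')$ those at its endpoint. The edge is traversed forwards by a boundary loop of $\lf_e$ and by one of the $\ell_r$, and backwards by a boundary loop of $\rf_e$. So $g_e$ occurs exactly through
\[\rho_{\lambda_{\lf_e}}(g_e)_{\alpha'\alpha}\;(g_e)_{k'k}\;\rho_{\lambda_{\rf_e}}(g_e^{-1})_{\beta\beta'}.\]
Lemma \ref{lem:edge} now shows that $I(\Lambda)=0$ unless $\Lambda$ is balanced. If it is, the integration of $g_e$ leaves a factor $1/d_{\lambda_{\rf_e}}$, an entry of $\iota$ at the endpoint of $e$, and a conjugate entry at its starting point. This holds even if the two points coincide.

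The sum over the indices therefore factorises over the vertices. With the notation of \eqref{eq:around} and Figure \ref{fig:vertex}, the two incoming and the two outgoing edges at $v$ give
\[\sum_{\alpha,\beta,\gamma,\delta,i,j}
(\iota_{\lambda\nu})^{\alpha i}_\gamma(\iota_{\nu\xi})^{\gamma j}_\delta\;
\overline{(\iota_{\lambda\mu})^{\alpha j}_\beta(\iota_{\mu\xi})^{\beta i}_\delta}
=\sum_{\alpha,\delta,i,j}(J_\nu)^{\alpha ij}_\delta\,\overline{(J_\mu)^{\alpha ji}_\delta}
=\Tr(J_\mu^*PJ_\nu)=d_{\lambda_{\ce_v}}a(v).\]
Thus $I(\Lambda)=Q^{-1}\prod_vd_{\lambda_{\ce_v}}a(v)$, where $Q$ is the product of the $d_{\lambda_{\rf_e}}$ over all linear edges. Grouping the edges by starting point gives $Q=\prod_vd_{\lambda_{\cn_v}}d_{\lambda_{\ce_v}}$, and grouping them by endpoint gives $Q=\prod_vd_{\lambda_{\cs_v}}d_{\lambda_{\ce_v}}$. The geometric mean of these two expressions yields the result.
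\end{proof}

\section{Step 3 --- Computation of the scalar and end of the proof}\label{sec:3}

\subsection{Highest weight vectors and the Casimir operator}
The matrix units $E_{kl}$ span the complexified Lie algebra of $\U(N)$, and so act in every representation. By the theorem of the highest weight \cite{FH}, the vectors of $V_\lambda$ killed by all the $E_{kl}$ with $k<l$ form a line. This line has weight $\lambda$, which means that $E_{kk}$ acts on it by $\lambda_k$. For each $\lambda$, we fix a unit vector $u_\lambda$ in it.

The Casimir operator $\Omega=\sum_{k,l}E_{kl}E_{lk}$ commutes with $\U(N)$, and acts on $V_\lambda$ as the scalar $c_\lambda$. Indeed, $E_{kl}E_{lk}$ multiplies $u_\lambda$ by $\lambda_k^2$ if $k=l$, by $\lambda_k-\lambda_l$ if $k<l$, and by $0$ if $k>l$.

\subsection{The cosine}

\begin{lemma}\label{lem:cos}
If $\lambda\leads\mu\leads\xi$, then $a_{\mu\mu}=\cos\theta(\lambda,\mu,\xi)$.
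\end{lemma}

\begin{proof}
Number the factors of $V_\lambda\otimes\C^N\otimes\C^N$ as $0,1,2$, and let $E^{(n)}_{kl}$ be the action of $E_{kl}$ on the factor $n$. The Casimir operator of the factors in a subset $A$ of $\{0,1,2\}$ is $\Omega_A=\sum_{n,n'\in A}\sum_{k,l}E^{(n)}_{kl}E^{(n')}_{lk}$. Only the terms with $\{n,n'\}=\{1,2\}$ survive in the following alternating sum:
\begin{equation}\label{eq:second}
\Omega_{012}-\Omega_{01}-\Omega_{02}+\Omega_0=2\sum_{k,l}E^{(1)}_{kl}E^{(2)}_{lk}=2P.
\end{equation}
We have $\Omega_0=c_\lambda\,\id$ and $J_\mu^*\Omega_{012}=c_\xi J_\mu^*$. Since $J_\mu$ factors through $\iota_{\lambda\mu}\otimes\id$, we also have $J_\mu^*\Omega_{01}=c_\mu J_\mu^*$ and $\Omega_{02}PJ_\mu=P\Omega_{01}J_\mu=c_\mu PJ_\mu$. Multiplying \eqref{eq:second} by $J_\mu^*$ on the left and by $PJ_\mu$ on the right, we find
\[(c_\xi-2c_\mu+c_\lambda)\,a_{\mu\mu}=2.\]
By \eqref{eq:content}, this reads $\big(\cont(\xi/\mu)-\cont(\mu/\lambda)\big)\,a_{\mu\mu}=1$.
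\end{proof}

\subsection{The sine}
For $\mu\neq\nu$, the number $a_{\mu\nu}$ depends on the phases of the intertwiners, which we now choose.

\begin{lemma}\label{lem:lead}
If $\lambda\leads\mu=\lambda+\eps_i$, then there is a number $t_{\lambda\mu}\neq0$ such that
\begin{equation}\label{eq:lead}
\iota_{\lambda\mu}u_\mu\in t_{\lambda\mu}\,u_\lambda\otimes f_i+V_\lambda\otimes{\rm span}(f_1,\ldots,f_{i-1}).
\end{equation}
\end{lemma}

\begin{proof}
Write $\iota_{\lambda\mu}u_\mu=y_1\otimes f_1+\cdots+y_n\otimes f_n$ with $y_n\neq0$. For $k<l$, the operator $E_{kl}$ kills this vector, and it sends $f_1,\ldots,f_n$ into the span of $f_1,\ldots,f_{n-1}$. Taking the component along $f_n$ gives $E_{kl}y_n=0$. Hence $y_n$ is a non-zero multiple of $u_\lambda$. Since $y_n$ has weight $\mu-\eps_n$, we must have $n=i$.
\end{proof}

\emph{For every pair $\lambda\leads\mu$, we choose the phase of $\iota_{\lambda\mu}$ so that $t_{\lambda\mu}>0$.}

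\begin{proposition}\label{prop:scalar}
Suppose that $\lambda\leads\mu\leads\xi$ and $\lambda\leads\nu\leads\xi$. Then
\[a_{\mu\nu}=\begin{cases}\cos\theta(\lambda,\mu,\xi)&\text{if }\mu=\nu,\\ \sin\theta(\lambda,\mu,\xi)&\text{if }\mu\neq\nu.\end{cases}\]
\end{proposition}

\begin{proof}
The first case is Lemma \ref{lem:cos}. In the second, $\mu=\lambda+\eps_i$, $\nu=\lambda+\eps_j$ and $\xi=\lambda+\eps_i+\eps_j$ with $i\neq j$, and there is no other highest weight between $\lambda$ and $\xi$. By \eqref{eq:pieri} applied twice, the $\xi$-isotypic component of $V_\lambda\otimes\C^N\otimes\C^N$ is the orthogonal sum of the ranges of $J_\mu$ and $J_\nu$. It is preserved by $P$, so that
\begin{equation}\label{eq:expand}
PJ_\mu=a_{\mu\mu}J_\mu+a_{\nu\mu}J_\nu
\qquad\text{and}\qquad
PJ_\nu=a_{\mu\nu}J_\mu+a_{\nu\nu}J_\nu.
\end{equation}
Since $P$ is self-adjoint and unitary, $a_{\nu\mu}=\overline{a_{\mu\nu}}$ and $|a_{\mu\nu}|^2=1-a_{\mu\mu}^2=\sin^2\theta(\lambda,\mu,\xi)$.

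It remains to show that $a_{\mu\nu}>0$. This assertion is symmetric in $\mu$ and $\nu$, so we assume that $i<j$. By \eqref{eq:lead}, the coefficient of $u_\lambda\otimes f_i\otimes f_j$ is
\begin{itemize}
\item $t_{\lambda\mu}t_{\mu\xi}$ in $J_\mu u_\xi$,
\item $0$ in $J_\nu u_\xi$, whose last tensor factor involves only $f_1,\ldots,f_i$,
\item $t_{\lambda\nu}t_{\nu\xi}$ in $PJ_\nu u_\xi$, this being the coefficient of $u_\lambda\otimes f_j\otimes f_i$ in $J_\nu u_\xi$.
\end{itemize}
The second equality of \eqref{eq:expand}, applied to $u_\xi$, therefore gives
\begin{equation}\label{eq:ratio}
a_{\mu\nu}=\frac{t_{\lambda\nu}\,t_{\nu\xi}}{t_{\lambda\mu}\,t_{\mu\xi}},
\end{equation}
which is positive.
\end{proof}

\subsection{Proof of the main theorem}
Insert Proposition \ref{prop:edges} into Proposition \ref{prop:faces}. Only the configurations of $\B$ remain. By Proposition \ref{prop:scalar}, the scalar $a(v)$ is $\cos\theta^\Lambda_v$ for $v\in\sV^\Lambda_1$ and $\sin\theta^\Lambda_v$ for $v\in\sV^\Lambda_2$. This is \eqref{eq:main}, and Theorem \ref{thm:main} is proved.\qed

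\section{Afterthoughts}\label{sec:4}

\subsection{Two examples}
Let us check \eqref{eq:ratio} in the smallest case, where $N=2$, $\lambda=(1,0)$, $\mu=(2,0)$, $\nu=(1,1)$ and $\xi=(2,1)$. The leading coefficients are the familiar Clebsch--Gordan coefficients $t_{\lambda\mu}=t_{\nu\xi}=1$, $t_{\lambda\nu}=\sqrt{1/2}$ and $t_{\mu\xi}=\sqrt{2/3}$. Thus $a_{\mu\nu}=\sqrt3/2$, in agreement with $\cos\theta(\lambda,\mu,\xi)=-1/2$.

The second example shows why an argument about phases is needed. Take $N\geq3$ and a strictly decreasing $\lambda$. Draw a Venn diagram of three circles on the sphere, each with its interior on its right. For $A\subset\{1,2,3\}$, give the weight $\lambda+\sum_{i\in A}\eps_i$ to the face that lies inside exactly the circles numbered by $A$. All six vertices belong to $\sV^\Lambda_2$, and they carry six different pairs $(\lambda_{\cw_v},\lambda_{\ce_v})$. So the relation $a_{\nu\mu}=\overline{a_{\mu\nu}}$ does not pair off the factors of $\prod_va(v)$. With \eqref{eq:ratio}, each factor is positive by itself.

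\subsection{Comparison with the earlier proofs}
Step 1 corresponds to Sections 1 and 2 of \cite{Levy}, without the reduction to non-negative weights. Step 2 replaces Sections 3 to 6, that is, Schur--Weyl duality, the Collins--\'Sniady formula, the branching rule of the symmetric groups and the summation over permutations. Step 3 replaces Section 7, that is, the Jucys--Murphy elements, the Gelfand--Zetlin bases and the verification of the Coxeter relations.

The pairing and merging of crossings in \cite[Appendix B]{Dahlqvist} have no counterpart here. After Step 1 the graph is never modified, and the weight of each crossing, sign included, is found without looking at any other crossing.

Finally, in \cite[Section 8.3]{Levy} the Makeenko--Migdal equations are deduced from the theorem by observing that the alternating sum of the Casimir numbers around a vertex of $\sV^\Lambda_1$ is $2/\cos\theta^\Lambda_v$. Lemma \ref{lem:cos} uses this observation in the opposite direction: the operator identity \eqref{eq:second} comes first, and the cosine is its consequence.

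\end{document}
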